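\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{{\bf ANTHROPIC ESTIMATES OF THE CHARGE\\
AND MASSES OF THE PROTON AND ELECTRON\\
FROM TWO-LOOP UNIFICATION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

Page combined the anthropic relations $m_p\sim e^{18}$ and
$m_e\sim e^{21}$ (in Planck units) with a renormalization group
relation, and obtained the elementary charge and the proton and
electron masses with errors of 1.8\%, 44\%, and 40\%.  His
renormalization group relation omits two contributions to $e^{-2}$, of
about $+18$ and $-22$, that nearly cancel.  Here it is replaced by a
two-loop sum rule that includes both.  The weak scale is fixed by an
anthropic relation of Carr and Rees, and the unification mass by a
formula of Friedmann and Witten for a compactification with a single
length scale.  The resulting equations contain no observed continuous
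parameter.  Their solution is $e^{-2}\approx135.4$, which reduces the
three errors to 0.6\%, 15\%, and 1.2\%.  It also gives
$\sin^2\theta_W\approx0.228$ and the weak scale within a factor of 1.5.
All three errors remain smaller than before when the assumed internal
volume is varied over a factor of about 80.  As in the earlier work,
the anthropic inputs are order-of-magnitude hypotheses, and the
agreement is closer than their uncertainties would lead one to expect.

\end{abstract}
\newpage

\section{Introduction}

If the constants of physics differ from one large region of the
universe to another, the values that get measured are those that allow
observers.  One can then ask how well the conditions for observers,
together with particle theory, locate the constants when only discrete
data are supplied.  The constants considered here are the elementary
charge $e=\sqrt{\alpha}$, the proton mass $m_p$, and the electron mass
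$m_e$, in Planck units $\hbar=c=G=4\pi\epsilon_0=1$.

Page \cite{Page03} gave such an estimate by joining the anthropic
relations of Carter \cite{Carter} and of Carr and Rees \cite{CR} to the
renormalization group relation
\begin{equation}
\alpha^{-1}\approx\frac{10}{\pi}\ln\frac{1}{m_p}.
\label{page}
\end{equation}
He obtained $e$ within 8\% and $m_p$ within a factor of about 1000.
He later \cite{Page17} adopted the power laws $m_p=e^{18}$ and
$m_e=e^{21}$ and found
\begin{equation}
\frac{e}{e_{\rm exp}}=0.982,\qquad
\frac{m_p}{m_{p\,\rm exp}}=0.555,\qquad
\frac{m_e}{m_{e\,\rm exp}}=0.603 .
\label{best}
\end{equation}
These are the best estimates of this kind that I know.  Unification has
also been used to bound $\alpha$ \cite{EN} and to explain the smallness
of $m_p$ \cite{Hogan}, and planetary physics gives a narrow window for
$\alpha$ \cite{Sandora}, but those arguments take other measured
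quantities as input.

Equation (\ref{page}) identifies the weak scale with the proton mass
and the unification mass with the Planck mass.  The first
identification is off by two orders of magnitude and the second by
three.  Simply dropping the second leaves the unification mass as a
free parameter, as Schellekens has stressed \cite{Schellekens}.  Page
suggested that both ratios might be powers of coupling constants
\cite{Page03}, but he fitted the resulting exponent to observation.

In this paper I shall carry out that suggestion without a fit.  I shall
derive a two-loop sum rule that keeps all the scales distinct, and then
eliminate the new scales by means of a relation of Carr and Rees
\cite{CR} and one of Friedmann and Witten \cite{FW}.  With the same
power laws for the masses that led to Eq.~(\ref{best}), the three ratios
become 1.006, 0.848, and 0.988.

The sum rule is an ordinary perturbative calculation with stated
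approximations.  The relations used to close it are hypotheses.  Their
undetermined coefficients will be set to unity, but they were proposed,
and selected here, with the observed values known.  I shall therefore
also show how the answer changes with each coefficient and with other
published choices for the unification mass.

\section{The Carter-Carr-Rees anthropic arguments}

Three anthropic relations will be needed.  The first is the condition
that there be both convective stars, which may favor planet formation,
and radiative stars, which lead to supernovae \cite{Carter,CR}:
\begin{equation}
m_p^2=C\,\alpha^{12}\left(\frac{m_e}{m_p}\right)^4,\qquad C\sim1 .
\label{carter}
\end{equation}

The second is the mass ratio used in \cite{Page17},
\begin{equation}
\frac{m_e}{m_p}=\rho\,\alpha^{3/2},\qquad \rho\sim1 .
\label{ratio}
\end{equation}
Page reached it from the Carr-Rees relation $m_e/m_p\sim10\,\alpha^2$
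by replacing 10 with $1/e$, a step that relies on the observed size of
$e$.  The exponent can also be motivated from two familiar bounds
\cite{Carter,CR}.  Electron degeneracy limits the temperature of a star
of $N$ nucleons to about $m_e(Nm_p^3)^{4/3}$, and radiation pressure
limits $N$ to about $m_p^{-3}$.  The temperature for nuclear burning
scales as the Gamow energy $\alpha^2m_p$, so stars require
$m_e/m_p\gtrsim\alpha^2$.  Hydrogen is stable only if $m_e<m_n-m_p$,
and if this splitting is at most of electromagnetic order, then
$m_e/m_p\lesssim\alpha$.  A distribution uniform in $\ln m_e$, of the
kind suggested for fermion masses by Donoghue \cite{Donoghue}, has
median $\alpha^{3/2}$ between these limits.  This is only a heuristic
for the exponent, since both bounds omit numerical factors that are not
close to unity.

The third relation fixes the Fermi constant $G_F$ \cite{CR} (see also
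\cite{HPR}).  In the early universe, neutrons and protons interconvert
at a rate $\sim G_F^2T^5$, which falls below the expansion rate
$\sim T^2$ at $T\sim G_F^{-2/3}$.  Substantial amounts of both hydrogen
and helium result if this temperature is comparable to $m_n-m_p$, which
Carr and Rees take to be of order $m_e$.  Then $G_F^2m_e^3\sim1$, so the
Higgs expectation value is
\begin{equation}
v\equiv(\sqrt2\,G_F)^{-1/2}=\eta\,2^{-1/4}m_e^{3/4},\qquad\eta\sim1 .
\label{weak}
\end{equation}

We observe $C\approx2.94$, $\rho\approx0.874$, and $\eta\approx1.46$
\cite{PDG}.  For the estimate I shall put $C=\rho=\eta=1$, which gives
\begin{equation}
m_p=\alpha^{9},\qquad m_e=\alpha^{21/2},\qquad
v=2^{-1/4}\alpha^{63/8}.
\label{powers}
\end{equation}
The first two of these are exactly the relations of \cite{Page17}.

\section{The two-loop renormalization group argument}

As in \cite{Page03,MS}, I shall assume supersymmetric unification with
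three generations and two Higgs doublets.  Let $y_i=\alpha_i^{-1}$ be the
running inverse couplings, with $SU(5)$ normalization for $y_1$, and let
$y$ be the running inverse electromagnetic coupling, which is
$\frac53y_1+y_2$ above the weak scale.  The $y_i$ meet at the value
$y_U=\alpha_U^{-1}$ at the unification mass $m_U$.  The combination
\begin{equation}
D(\mu)=y(\mu)-\tfrac83\,y_3(\mu)
\end{equation}
therefore vanishes at $\mu=m_U$.  It is the combination behind
Eq.~(\ref{page}), and it is familiar from studies of time-varying
constants \cite{varying}.  The plan is to follow $D$ down to $m_p$, where
$y_3$ is a pure number of QCD.

To avoid using measured masses, I shall assign the particles to the
scales already at hand.  The $u$, $d$, and $s$ quarks are light compared
with the QCD scale.  The $\mu$, $\tau$, $c$, and $b$ are placed at $m_p$.
The top quark and the light Higgs boson are placed at the $W$ mass.  The
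superpartners and the heavy Higgs doublet are placed at a mass
$\tilde m$ that exceeds $v$ by a loop factor.  Thus
\begin{equation}
m_W=v\sqrt{\pi/y_2(m_W)},\qquad \tilde m=4\pi\sigma v,
\label{thresholds}
\end{equation}
with $\sigma=1$ for the estimate.  We shall see that $\alpha$ depends only
weakly on these assignments.

Between thresholds $\mu_-<\mu_+$, the two-loop equations integrate to
\begin{equation}
y_i(\mu_-)-y_i(\mu_+)=\frac{b_i}{2\pi}\ln\frac{\mu_+}{\mu_-}
+\frac{1}{8\pi^2}\sum_jb_{ij}I_j,\qquad
I_j=\int_{\mu_-}^{\mu_+}\frac{d\ln\mu}{y_j},
\label{rg}
\end{equation}
where Yukawa couplings have been omitted.  There are three ranges, with
standard coefficients \cite{beta}.

In range I, from $m_p$ to $m_W$, there are five quarks and three charged
leptons.  The one-loop coefficients for $(y,y_3)$ are $(80/9,-23/3)$, and
the coefficients of $I_3$ are $(176/9,-116/3)$.  I drop the two-loop
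terms proportional to the electromagnetic coupling, which contribute
less than 0.01.

In range II, from $m_W$ to $\tilde m$, the Standard Model gives
\begin{equation}
b_i=\begin{pmatrix}41/10\\-19/6\\-7\end{pmatrix},\qquad
b_{ij}=\begin{pmatrix}199/50&27/10&44/5\\9/10&35/6&12\\
11/10&9/2&-26\end{pmatrix}.
\label{sm}
\end{equation}
In range III, from $\tilde m$ to $m_U$, its minimal supersymmetric
extension gives
\begin{equation}
b_i=\begin{pmatrix}33/5\\1\\-3\end{pmatrix},\qquad
b_{ij}=\begin{pmatrix}199/25&27/5&88/5\\9/5&25&24\\
11/5&9&14\end{pmatrix}.
\label{mssm}
\end{equation}

To get the coefficients for $D$, weight the rows by $(1,-\frac83)$ in
range I and by $(\frac53,1,-\frac83)$ in the other two.  The one-loop
coefficients in the three ranges are then
\begin{equation}
\frac{80}{9}+\frac{184}{9}=\frac{88}{3},\qquad
\frac{41}{6}-\frac{19}{6}+\frac{56}{3}=\frac{67}{3},\qquad
11+1+8=20,
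\label{slopes}
\end{equation}
and the total two-loop contribution to $D(m_p)$ is
\begin{equation}
\delta=\frac{1}{8\pi^2}\left[\tfrac{368}{3}I_3^{\rm I}
+\left(\tfrac{23}{5}I_1-\tfrac53I_2+96I_3\right)^{\rm II}
+\left(\tfrac{46}{5}I_1+10I_2+16I_3\right)^{\rm III}\right].
\label{delta}
\end{equation}

Two-loop running requires one-loop matching \cite{matching}.  I use the
$\overline{\rm DR}$ scheme above $\tilde m$ and the $\overline{\rm MS}$
scheme below it.  The conditions at $\tilde m$ and at $m_W$ are
respectively
\begin{equation}
y_i^{\overline{\rm MS}}=y_i^{\overline{\rm DR}}+\frac{(0,2,3)_i}{12\pi},
\qquad
y^{\rm I}=\tfrac53y_1+y_2-\frac{1}{6\pi}.
\label{match}
\end{equation}
On the way down, $D$ therefore jumps by $-1/(2\pi)$ and then by
$-1/(6\pi)$.  Adding all the contributions gives
\begin{equation}
D(m_p)=\frac{1}{2\pi}\left[20\ln\frac{m_U}{\tilde m}
+\frac{67}{3}\ln\frac{\tilde m}{m_W}
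+\frac{88}{3}\ln\frac{m_W}{m_p}\right]+\delta-\frac{2}{3\pi}.
\label{Dmp}
\end{equation}

Next we need $s\equiv y_3(m_p)$, which was set to zero in \cite{Page03}.
QCD with three massless quarks has no adjustable dimensionless
parameter.  The ratio $k$ of its nucleon mass to its $\overline{\rm MS}$
scale $\Lambda$ is thus a mathematical constant.  Published lattice
calculations give about 0.82 GeV for the nucleon mass in this limit
\cite{RQCD} and 0.34 GeV for $\Lambda$ \cite{ALPHA}.  The unit cancels in
the ratio, and I shall take $m_p/\Lambda=k=2.4$, with an uncertainty of
about 10\%.

With three flavors, $z=4\pi y_3/9$ obeys
$dz/d\ln\mu^2=1+64/(81z)$ at two loops.  With the conventional
definition of $\Lambda$, the solution is
\begin{equation}
2\ln\frac{\mu}{\Lambda}=z-\frac{64}{81}\ln\left(z+\frac{64}{81}\right).
\end{equation}
Putting $\mu/\Lambda=2.4$ gives $z=2.750$ and $s=1.969$.

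Below $m_p$ the electromagnetic coupling runs because of the electron,
with $b=4/3$, and the light quarks, with $b=8/3$.  I approximate the
nonperturbative quark contribution by cutting it off at $\Lambda$, so
that
\begin{equation}
\alpha^{-1}=y(m_p)+\frac{2}{3\pi}\ln\frac{m_p}{m_e}+\frac{4}{3\pi}\ln k .
\end{equation}
Inserting $y(m_p)=D(m_p)+\frac83s$ and Eq.~(\ref{Dmp}), we get the sum
rule that replaces Eq.~(\ref{page}):
\begin{equation}
\alpha^{-1}=\frac{10}{\pi}\ln\frac{m_U}{m_p}
+\frac{7}{6\pi}\ln\frac{\tilde m}{m_p}
+\frac{7}{2\pi}\ln\frac{m_W}{m_p}
+\frac{2}{3\pi}\ln\frac{m_p}{m_e}+K+\delta,
\label{sum}
\end{equation}
where
\begin{equation}
K=\frac83s+\frac{4}{3\pi}\ln k-\frac{2}{3\pi}=5.411 .
\end{equation}
Equation (\ref{page}) is the first term alone, evaluated at $m_U=1$.

The integrals in $\delta$ have closed forms.  In range I we have
$dy_3/d\ln\mu=(23/6\pi)(1+\kappa/y_3)$ with $\kappa=29/(23\pi)$, whence
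\begin{equation}
I_3^{\rm I}=\frac{6\pi}{23}\ln\frac{y_3(m_W)+\kappa}{s+\kappa}.
\label{int1}
\end{equation}
In ranges II and III each $y_j$ is linear in $\ln\mu$ up to two-loop
terms.  To the order needed in Eq.~(\ref{rg}), therefore,
\begin{equation}
I_j=\ln\frac{\mu_+}{\mu_-}\;
\frac{\ln y_j(\mu_+)-\ln y_j(\mu_-)}{y_j(\mu_+)-y_j(\mu_-)} .
\label{int2}
\end{equation}

One can now see why the heavy fermions matter little.  A quark of charge
$2/3$ contributes $\frac{16}{9}-\frac83\cdot\frac23=0$ to the one-loop
coefficient of $D$, so the charm and top masses drop out at that order.
A quark of charge $-1/3$ contributes $-4/3$, and a charged lepton $+4/3$.
General masses therefore add $(2/3\pi)\ln(m_bm_p/m_\tau m_\mu)$ to
Eq.~(\ref{sum}) at one loop.  For the observed masses this is 0.6.

A 10\% change in $k$ changes $K$ by about 0.5.  The omitted top Yukawa
coupling $h_t$ contributes $-(8\pi^3)^{-1}\int h_t^2\,d\ln\mu$ in range
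III \cite{beta}, which is about $-0.1$ for $h_t\sim1$.  Allowing also for
the light-quark cutoff and for higher orders of QCD near $m_p$, I expect
the error of Eq.~(\ref{sum}) to be one or two units.  It will be compared
with measured couplings below.

\section{The Friedmann-Witten argument for the unification mass}

To relate $m_U$ to the Planck mass one needs a theory that includes
gravity.  Friedmann and Witten \cite{FW} considered M-theory on a
seven-dimensional space $X$ of $G_2$ holonomy, with $SU(5)$ gauge fields
on a three-manifold $Q\subset X$.  This case suits the present purpose
because the Kaluza-Klein threshold corrections depend only on discrete
topological data and do not spoil the meeting of the three couplings.

Let $V_X$ and $V_Q$ be the two volumes, and let the eleven-dimensional
gravitational coupling be $\kappa_{11}^2=\ell^9/(4\pi)$.  The results I
need from \cite{FW} (see also \cite{Svrcek}) are
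\begin{equation}
\alpha_U=\frac{\ell^3}{V_Q},\qquad
G=\frac{\ell^9}{32\pi^2V_X},\qquad
m_U^3=\frac{L}{V_Q}.
\label{fw}
\end{equation}
The first two hold at leading order.  The third gives the scale at which
the extrapolated low-energy couplings meet, with $L$ determined by the
Ray-Singer torsion of $Q$.  For a lens space $Q=S^3/{\bf Z}_q$, with
$SU(5)$ broken by a Wilson line labeled by an integer $w$,
\begin{equation}
L=4q\sin^2(5\pi w/q).
\end{equation}
I assume that any other superheavy charged matter lies at $m_U$.

Define the dimensionless volume $a=V_X/V_Q^{7/3}$.  Eliminating $\ell$
from Eq.~(\ref{fw}) gives $G=\alpha_U^3V_Q^{2/3}/(32\pi^2a)$, so that in
Planck units
\begin{equation}
m_U^2=\frac{\alpha_U^3L^{2/3}}{32\pi^2a}.
\end{equation}

I shall take the simplest lens space that can break $SU(5)$, with $q=2$,
$w=1$, and $L=8$.  The next possibilities, $q=3,4,6$ with $w$ prime to
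$q$, have $L=9,8,6$ and change $m_U$ by less than 10\%.  I shall also
assume that the internal space has a single length scale,
$V_X^{1/7}=V_Q^{1/3}$, which means $a=1$.  Then
\begin{equation}
m_U=\frac{\alpha_U^{3/2}}{\sqrt8\,\pi}.
\label{mU}
\end{equation}

The hypothesis $a=1$ takes the place of Page's hypothesis $m_U=1$.
Friedmann and Witten conjectured that $a$ has an upper bound of order
unity, and they noted that the observed couplings come close to
saturating it.  They did not derive saturation, and neither do I.

\section{Combining the relations for $\alpha$, $m_p$, and $m_e$}

Write $x=\alpha^{-1}$, and insert Eqs.~(\ref{powers}),
(\ref{thresholds}), and (\ref{mU}) into Eq.~(\ref{sum}).  The coefficients
of $\ln m_p$, $\ln m_e$, and $\ln v$ are $-14/\pi$, $-2/(3\pi)$, and
$14/(3\pi)$.  The coefficient of $\ln x$ is therefore
$(126+7-147/4)/\pi=385/(4\pi)$, and we obtain
\begin{equation}
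x=\frac{385}{4\pi}\ln x-\frac{15}{\pi}\ln y_U
-\frac{7}{4\pi}\ln y_2(m_W)+\delta+K',
\label{master}
\end{equation}
with
\begin{equation}
K'=K-\frac{10}{\pi}\ln(\sqrt8\,\pi)+\frac{7}{6\pi}\ln2\pi
+\frac{7}{4\pi}\ln\pi=-0.222 .
\end{equation}

For a given $x$, running $y_3$ upward from $s$ determines $y_U$.  Running
downward from $y_U$ then determines $y_1$, $y_2$, and $\delta$, so the
system is closed.  The terms after the first on the right of
Eq.~(\ref{master}) vary very slowly with $x$.  The slope of the right side
is thus close to $385/(4\pi x)$, which is about 0.2 near the weakly
coupled root, and iteration converges rapidly.  (The formal root at $x$
of order unity is outside the range of all the approximations.)

The solution is
\begin{equation}
\alpha_a^{-1}\equiv x_a=135.44,
\label{answer}
\end{equation}
with the following scales and couplings.  The extra digits are given so
that Eqs.~(\ref{rg}) and (\ref{match}) can be checked by substitution.
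\begin{center}
\begin{tabular}{lrrrr}
\hline
$\mu$ & $\ln\mu$ & $y_1$ & $y_2$ & $y_3$\\
\hline
$m_p$ & $-44.1768$ & & & 1.969\\
$m_W$ & $-39.9403$ & 58.954 & 29.061 & 7.628\\
$\tilde m$ ($\overline{\rm MS}$) & $-36.2969$ & 56.527 & 30.830 & 11.805\\
$\tilde m$ ($\overline{\rm DR}$) & $-36.2969$ & 56.527 & 30.777 & 11.725\\
$m_U$ & $-7.0286$ & 25.265 & 25.265 & 25.265\\
\hline
\end{tabular}
\end{center}
Equations (\ref{int1}) and (\ref{int2}) give
\begin{gather}
I_3^{\rm I}=1.000,\qquad I_j^{\rm II}=(0.0631,\,0.1217,\,0.3809),\nonumber\\
I_j^{\rm III}=(0.7539,\,1.0479,\,1.6594),
\end{gather}
and hence $\delta=2.574$.  The six terms of the sum rule (\ref{sum}) are
then
\begin{equation}
118.246+2.926+4.720+1.562+5.411+2.574=135.44,
\end{equation}
as required.

The estimates for the charge and the masses follow from
Eqs.~(\ref{answer}) and (\ref{powers}):
\begin{align}
e_a&=0.0859=1.006\,e_{\rm exp},\\
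m_{pa}&=6.52\times10^{-20}=0.848\,m_{p\,\rm exp},\\
m_{ea}&=4.14\times10^{-23}=0.988\,m_{e\,\rm exp}.
\end{align}
The relative errors of their logarithms are 0.24\%, 0.37\%, and 0.02\%,
compared with 0.7\%, 1.3\%, and 1.0\% in \cite{Page17}.  The three gains
are not independent, since both masses are fixed powers of $\alpha_a$.

The same solution gives the other gauge couplings at $m_W$ and the weak
scale.  Converting with the Planck mass of $1.22\times10^{19}$ GeV, we
have
\begin{equation}
\sin^2\theta_W=\frac{y_2}{\frac53y_1+y_2}=0.228,\qquad
\alpha_3=0.131,\qquad v=167\ {\rm GeV}.
\end{equation}
The observed values are about 0.231, 0.120, and 246 GeV \cite{PDG}, and
the approximations of \cite{Page03} gave $\sin^2\theta_W=0.2$.  The
unification mass comes out as $1.1\times10^{16}$ GeV.

To see how much depends on the choices made, restore $a$, $C$, $\rho$,
$\eta$, and $\sigma$, and add an error term $\epsilon$ to the right side of
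Eq.~(\ref{sum}).  For this purpose I shall hold $y_U$, $y_2$, and $\delta$
fixed.  This is adequate because, for example, a unit change in $\ln m_U$
changes the sum rule by 3.18 directly and by only 0.09 through $y_U$.
Since $m_p=C^{1/2}\rho^2\alpha^9$ and $m_e=C^{1/2}\rho^3\alpha^{21/2}$, one
finds
\begin{multline}
x-x_a-\frac{385}{4\pi}\ln\frac{x}{x_a}\\
\approx\epsilon-\frac1\pi\left(5\ln a+\frac{67}{12}\ln C
+\frac{39}{2}\ln\rho-\frac{14}{3}\ln\eta-\frac76\ln\sigma\right).
\label{response}
\end{multline}

This equation first lets us test the sum rule apart from the anthropic
relations.  The observed $x$, $C$, $\rho$, and $\eta$, with $a=\sigma=1$,
require $\epsilon=1.8$.  That is, Eqs.~(\ref{sum}) and (\ref{mU}) with the
observed masses give $\alpha^{-1}=135.3$, whereas Eq.~(\ref{page}) gives
140.1 and the observed value is 137.04.  The difference between the two
formulas consists of $-22.4$ from lowering the unification mass and
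$+17.6$ from the last five terms of Eq.~(\ref{sum}).  The accuracy of
Eq.~(\ref{page}) thus rests on a cancellation between two corrections,
each more than five times its net error.

Most of the remaining $\epsilon$ arises below the weak scale.  The measured
values $y(m_W)\approx128.0$ and $y_3(m_W)\approx8.3$ give
$D(m_W)\approx105.9$.  The treatment of range I and of lower energies
used above, started from the observed $\alpha$, $m_p$, and $m_e$, gives
107.4.  This accounts for about 1.5 of the 1.8 and agrees with the error
expected in Sec.~3.  The improvement over Eq.~(\ref{best}) does not rely
on this error.  If one includes $\epsilon=1.8$ and keeps
$C=\rho=\eta=1$, the three ratios become 0.997, 0.73, and 0.83.

Nor does the improvement require a precise value of $a$.  All three
estimates are closer to observation than those of Eq.~(\ref{best})
whenever $132.4<x<141.9$.  By Eq.~(\ref{response}), this corresponds
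roughly to
\begin{equation}
0.05<a<4 .
\end{equation}
At $a=1$, lowering the superpartners all the way to $m_W$ gives
$x\approx134$, which is also in this range.

The kind of relation assumed for $m_U$ does matter.  Keeping $m_U=1$ in
Eq.~(\ref{sum}) gives $x\approx164$, an error of 8\% in $e$.  The weakly
coupled heterotic string, with $m_U\approx0.15\,\alpha_U^{1/2}$
\cite{Kaplunovsky}, gives $x\approx150$, an error of 4\%.  Saturating
Witten's bound for the strongly coupled heterotic string, in the rough
form $m_U\approx\alpha_U/(4\pi)$ \cite{Witten,FW}, gives $x\approx141$, an
error of 1.3\%.  Of these four choices, the two based on eleven
dimensions improve on Eq.~(\ref{best}), and Eq.~(\ref{mU}) does best.

One can also return to the two mass ratios used in \cite{Page03}, by
putting $\rho=\alpha^{1/2}$ or $\rho=10\,\alpha^{1/2}$ in
Eq.~(\ref{response}).  The ratios of estimated to observed values are as
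follows.
\begin{center}
\begin{tabular}{lcccc}
\hline
 & \multicolumn{2}{c}{with Eq.~(\ref{page}) \cite{Page03,Page17}}
 & \multicolumn{2}{c}{this paper}\\
$m_e/m_p$ & charge & proton mass & charge & proton mass\\
\hline
$\alpha^2$ & 0.920 & 0.00105 & 0.94 & 0.0016\\
$10\,\alpha^2$ & 0.978 & 0.354 & 1.001 & 0.57\\
$\alpha^{3/2}$ & 0.982 & 0.555 & 1.006 & 0.85\\
\hline
\end{tabular}
\end{center}
Both quantities improve in every row.  The mass in the first row remains
poor because $\alpha^2$ is a tenth of the observed $m_e/m_p$.

Finally, linearizing Eq.~(\ref{response}) gives
\begin{equation}
100\,\frac{\Delta e}{e}\approx0.8\ln a+0.8\ln C+3.0\ln\rho
-0.7\ln\eta-0.2\ln\sigma-0.5\,\epsilon .
\end{equation}
If each coefficient is independently uncertain by a factor of 2, the
charge is uncertain by 2--3\% and the masses by factors of several.  The
earlier estimates have nearly the same sensitivity to $C$ and $\rho$.  The
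errors quoted above are therefore distances of central values from
observation, not theoretical error bars.  In particular, the 1.2\%
agreement for the electron mass is surely fortuitous, and the results
do not establish either anthropic selection or a $G_2$ compactification.

The estimate does survive, and gets better, when the two large
corrections to its renormalization group relation are included.  Given
the high-energy hypotheses, that relation now contributes an error of
less than 1\% to the charge.  The largest remaining uncertainty is the
coefficient $\rho$ in the ratio of the electron and proton masses, which
a more detailed theory of the conditions for observers would have to
supply.

\end{document}
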